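\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\newtheorem{coro}[alph]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\new{\mathrm{new}}

\begin{document}

\title[Spectral stability via the wave equation]{Spectral stability of finite coverings via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballmann, Mondal, and Polymerakis that norm inequalities for permutation representations exclude new small eigenvalues on finite coverings of a complete Riemannian manifold. The proof needs no curvature bound, and it replaces their finite family of matrix inequalities by a single scalar one.
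\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a complete and connected Riemannian manifold. We write $\lambda_0(M)$ and $\lambda_{\ess}(M)$ for the infima of the spectrum and of the essential spectrum of its Laplacian $\Delta\ge0$. Eigenfunctions of $M$ lift to any finite Riemannian covering $M'$ of $M$, but $M'$ may have further eigenvalues, which are called new. For an interval $I\subseteq[0,\lambda_{\ess}(M))$, one says that $M'$ is \emph{$I$-stable} if the spectra of $M$ and $M'$ agree in $I$, with multiplicities.

Let $\tilde M$ be the universal cover of $M$ and $\Gamma$ its group of deck transformations. Any $\vf\in\Hom(\Gamma,S_n)$ determines an $n$-sheeted covering $M_\vf$ of $M$, possibly disconnected. It also determines a unitary representation $\rho_\vf$ of $\Gamma$ on $V_n^0=\{x\in\C^n\mid\sum x_i=0\}$, by permutation of coordinates. Hide and Magee \cite{HM} discovered that stability of $M_\vf$ can be deduced from a comparison of $\rho_\vf$ with the regular representation $\rho_\infty$ on $\ell^2(\Gamma)$. The comparison consists of inequalities between operator norms,
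\begin{align}\label{matrix}
	\Big\|\sum_{\gamma\in\Gamma}a(\gamma)\otimes\rho_\vf(\gamma)\Big\|
	\le\Big\|\sum_{\gamma\in\Gamma}a(\gamma)\otimes\rho_\infty(\gamma)\Big\|+\ve,
\end{align}
for finitely supported maps $a\colon\Gamma\to\Mat_{r\times r}(\C)$. The deduction has been carried out in several ways.

1) In \cite{HM}, $M$ is a non-compact hyperbolic surface of finite area, and the tool is a parametrix for $\Delta-\lambda$, assembled from a cusp part and an interior part.

2) For closed hyperbolic surfaces, there are shorter arguments with compactly supported kernels; see Magee \cite[\S3]{Magee} and Hide, Macera, and Thomas \cite{HMT}.

3) Hide, Moy, and Naud \cite{HMN} treat closed surfaces of variable negative curvature by means of the heat operator and Gaussian bounds for its kernel. Moy \cite{Moy} extends this to geometrically finite surfaces of pinched negative curvature.

4) Ballmann, Mondal, and Polymerakis \cite[Theorem A]{BMP} allow any $M$ with Ricci curvature bounded from below and
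\begin{align}\label{mu}
	\mu=\min\{\lambda_{\ess}(M),\lambda_0(\tilde M)\}>0.
\end{align}
Given $0<\Lambda<\mu$ and $0<\ve<1$, they find finitely many maps $a_1,\dots,a_k$, with values in matrices of sizes $r_1,\dots,r_k$, such that $M_\vf$ is $[0,\Lambda]$-stable whenever \eqref{matrix} holds for all of them. They follow the parametrix method, using Cheeger--Colding cut-off functions and the Cheng--Yau gradient estimate.

Our aim is a short proof of the last result. For a finitely supported function $a\colon\Gamma\to\C$ and a representation $\rho$, set $\rho(a)=\sum_\gamma a(\gamma)\rho(\gamma)$.

\begin{theo}\label{maintheo}
Suppose that \eqref{mu} holds, and let $0<\Lambda<\mu$. Then there is a finitely supported function $a\colon\Gamma\to\R$ such that $M_\vf$ is $[0,\Lambda]$-stable for all $n\ge1$ and $\vf\in\Hom(\Gamma,S_n)$ with
\begin{align}\label{scalar}
	\|\rho_\vf(a)\|\le\|\rho_\infty(a)\|+1.
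\end{align}
\end{theo}

Since \eqref{matrix} with $r=1$ and $\ve<1$ implies \eqref{scalar}, this contains \cite[Theorem A]{BMP}, with $k=r_1=1$ and without the assumption on the Ricci curvature. As in \cite{BMP}, the version proved in the text, Theorem \ref{main}, allows other normal coverings in place of $\tilde M$.

The idea is as follows. Since $\Lambda<\lambda_{\ess}(M)$, a fixed finite set of test functions on $\tilde M$ detects all new eigenfunctions with eigenvalue $\lambda\le\Lambda$, of all coverings at once. We let these test functions evolve under the wave equation of $\Delta-\mu$, which keeps their supports compact. Their inner products with their own translates then define a finitely supported function $a_t$ on $\Gamma$. Since $\mu\le\lambda_0(\tilde M)$, the evolution does not increase $L^2$-norms on $\tilde M$, so $\|\rho_\infty(a_t)\|$ stays bounded. But the integral of an evolving test function against an eigenfunction grows like $\cosh(t\sqrt{\mu-\lambda})$. Hence $\|\rho_\vf(a_t)\|$ becomes large if $M_\vf$ is not stable.

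The asymptotic results \cite[Theorems B and D]{BMP} are now also free of curvature assumptions, by the following direct consequence of Theorem \ref{maintheo}.

\begin{coro}\label{maincor}
Suppose that \eqref{mu} holds, and let $0<\Lambda<\mu$. Let $\vf_i\in\Hom(\Gamma,S_{n_i})$ be a deterministic or random sequence such that, for each finitely supported $a\colon\Gamma\to\R$, the probability of \eqref{scalar} tends to one. Then the probability that $M_{\vf_i}$ is $[0,\Lambda]$-stable tends to one.
\end{coro}

Uniformly random homomorphisms satisfy this hypothesis if $\Gamma$ is free of finite rank \cite{BC} or the fundamental group of a closed orientable surface of genus at least two \cite{MPvH}. For limit groups, suitable sequences are constructed in \cite{LM}.

\subsection{On the sources of the argument}
In the works listed above, an integral operator on $M_\vf$ is written as a sum over $\Gamma$ with operator coefficients, and these are then approximated by matrices. If $M$ is non-compact, a second operator is constructed and estimated on the ends. Here the reduction to finite dimensions comes first, and it uses only the Rayleigh quotient. After that, no kernel has to be estimated, truncated, or patched.

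The ingredients themselves are not new. The framework is that of \cite{HM} and \cite{BMP}. Closest to our use of waves is \cite{HMT}, where the Selberg transform of a compactly supported kernel is compared at real and imaginary arguments. The shifted wave equation, whose growing modes are the small eigenvalues, is familiar from Lax and Phillips \cite{LP}. Its use on general complete manifolds rests on finite propagation speed, as in \cite{Ch} and \cite{CGT}. In Section \ref{sectest}, we use the push-down of functions, as in \cite{BMaP}, and a form of the decomposition principle \cite{DL}. For closed manifolds, the comparison of twisted Laplacians through weak containment of representations goes back to Sunada \cite{Su}. Finally, it is known that strong convergence with scalar coefficients implies the same with matrix coefficients \cite[\S3.1]{Magee}. We do not need this fact.

\subsection{Structure of the paper}
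Section \ref{secprelim} fixes notation and recalls finite propagation speed. The test functions are chosen in Section \ref{sectest} and propagated in Section \ref{secwave}. The two steps are combined in Section \ref{secmain}. The only results that we use without proof are the spectral theorem, elliptic regularity, Rellich's theorem, and the two standard facts in Section \ref{subconv}.

\section{Preliminaries}\label{secprelim}

\subsection{Conventions}\label{subconv}
On a complete Riemannian manifold, $\Delta$ is essentially self-adjoint on $C^\infty_c$. Moreover, its form domain is the space $H^1$ of all $L^2$-functions with weak gradient in $L^2$; see e.g.\ \cite{Gr}.

From now on, $\hat p\colon\hat M\to M$ is a normal Riemannian covering of complete and connected manifolds, and $\Gamma$ is its group of deck transformations. It acts on functions on $\hat M$ by $\gamma u=u\circ\gamma^{-1}$. A \emph{test function} is a real valued $u\in C^\infty_c(\hat M)$. We realize the regular representation by $\rho_\infty(\gamma)\delta_g=\delta_{g\gamma^{-1}}$; the left regular representation is unitarily equivalent to this one.

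\subsection{Finite coverings and new functions}
For $\vf\in\Hom(\Gamma,S_n)$, let $M_\vf$ be the quotient of $\hat M\times\{1,\dots,n\}$ by the action $\gamma(x,i)=(\gamma x,\vf(\gamma)i)$. Averaging over the fibers of $M_\vf\to M$ is an orthogonal projection of $L^2(M_\vf)$ which preserves $C_c^\infty(M_\vf)$ and commutes with $\Delta$. On its image, $\Delta$ is a copy of the Laplacian of $M$. Its kernel is denoted by $L^2_\new(M_\vf)$. Thus $M_\vf$ is $I$-stable if $\Delta$ has no spectrum in $I$ on $L^2_\new(M_\vf)$.

We list the values of a function on the $n$ copies of $\hat M$ as a vector. Then the elements of $L^2_\new(M_\vf)$ become maps
\[
	f\colon\hat M\to V_n^0\quad\text{with}\quad f(\gamma x)=\rho_\vf(\gamma)f(x),
\]
on which $\Delta$ acts componentwise. The pointwise norms $|f|$ and, for smooth $f$, $|\nabla f|$ descend to $M$, and
\[
	\|f\|^2=\int_M|f|^2,\qquad\|\nabla f\|^2=\int_M|\nabla f|^2.
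\]
For a test function $u$, we set
\[
	(u,f)=\int_{\hat M}uf\in V_n^0.
\]

\subsection{Finite propagation speed}
Let $0\le\mu\le\lambda_0(\hat M)$. Then $\Delta-\mu\ge0$ on $L^2(\hat M)$, and so the operators
\begin{align}\label{wt}
	W_t=\cos\big(t\sqrt{\Delta-\mu}\big),\qquad t\in\R,
\end{align}
have norm at most one. They commute with $\Gamma$ and preserve real functions. The following is classical \cite{Ch,CGT}; we include the usual energy argument.

\begin{thm}\label{speed}
For a test function $u$, the function $w(t,x)=(W_tu)(x)$ is smooth on $\R\times\hat M$ and satisfies
\[
	\ddot w=(\mu-\Delta)w,\qquad w(0,\cdot)=u,\qquad\dot w(0,\cdot)=0.
\]
It vanishes where $d(x,\supp u)>|t|$. In particular, $W_tu$ is a test function.
\end{thm}

\begin{proof}
By the spectral theorem, $t\mapsto\Delta^jW_tu$ is a smooth curve in $L^2(\hat M)$ for each $j\ge0$, and the three equations hold. Hence $w$ is smooth, by elliptic regularity. Let $d=d(\cdot,\supp u)$. Choose a smooth $\eta\colon\R\to[0,1]$ which vanishes precisely on $(-\infty,0]$ and has bounded derivative $\eta'\ge0$. Set $e=w^2+\dot w^2+|\nabla w|^2$ and $E(t)=\int\eta(d-t)e$. Integration by parts and $|\nabla d|\le1$ give
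\[
	\dot E=2(1+\mu)\int\eta(d-t)w\dot w-\int\eta'(d-t)\big(e+2\dot w\langle\nabla d,\nabla w\rangle\big)\le(1+\mu)E.
\]
Since $E(0)=0$, we get $E(t)=0$ for $t\ge0$. Finally, $w$ is even in $t$.
\end{proof}

\section{Test functions}\label{sectest}

This is the only section in which the essential spectrum of $M$ plays a role.

\begin{prop}\label{detect}
For $0<\Lambda<\lambda_{\ess}(M)$, there are test functions $u_1,\dots,u_\ell$ such that
\[
	\max_{1\le j\le\ell}|(u_j,f)|\ge\|f\|
\]
for all $n\ge1$, $\vf\in\Hom(\Gamma,S_n)$, and smooth $f\in L^2_\new(M_\vf)$ with $\|\nabla f\|^2\le\Lambda\|f\|^2$.
\end{prop}

\begin{proof}
We may assume that $\|f\|=1$. All choices below are independent of $n$, $\vf$, and $f$.

We show first that $f$ has a definite amount of mass over a fixed compact set. Fix $\Lambda<\nu<\lambda_{\ess}(M)$, and define $c>0$ by $4c^2=1-\Lambda/\nu$. The spectral projection $\Pi$ of $\Delta$ on $L^2(M)$ for $[0,\nu]$ has finite rank. Let $(\phi_i)$ be an orthonormal basis of its image, and choose a compact $K\subseteq M$ with $\sum_i\int_{M\setminus K}|\phi_i|^2\le c^2$. The function $h=|f|$ on $M$ is locally Lipschitz with $|\nabla h|\le|\nabla f|$ almost everywhere. Hence $h\in H^1(M)$, and
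\[
	\Lambda\ge\|\nabla h\|^2\ge\nu\|h-\Pi h\|^2=\nu(1-\|\Pi h\|^2).
\]
Therefore $2c\le\|\Pi h\|\le\|1_Kh\|+c$, and so $\int_K|f|^2\ge c^2$.

Now choose a test function $0\le\chi\le1$ which equals one on a compact set whose image under $\hat p$ contains $K$. Let $D$ be a relatively compact open neighborhood of $\supp\chi$. Each fiber of $\hat p$ meets $D$ in at most $N$ points, for some $N$. Then
\[
	\int_D|\chi f|^2\ge c^2
	\quad\text{and}\quad
	\int_D|\nabla(\chi f)|^2\le C:=2N(\Lambda+\|\nabla\chi\|_\infty^2).
\]
By Rellich's theorem, $L^2(D)$ has an orthonormal basis of real Dirichlet eigenfunctions $e_j$ with eigenvalues $0\le\nu_1\le\nu_2\le\dots\to\infty$. When we expand the components of $\chi f$ in this basis, the two inequalities read
\[
	\sum_j|(\chi e_j,f)|^2\ge c^2
	\quad\text{and}\quad
	\sum_j\nu_j|(\chi e_j,f)|^2\le C.
\]
Choose $\ell$ with $\nu_\ell\ge2C/c^2$. The terms with $j>\ell$ contribute at most $c^2/2$ to the first sum. Hence $|(\chi e_j,f)|^2\ge c^2/(2\ell)$ for some $j\le\ell$, and we may take $u_j=c^{-1}\sqrt{2\ell}\,\chi e_j$.
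\end{proof}

\section{Waves on $\hat M$}\label{secwave}

To a test function $u$, we associate its \emph{Gram function}
\[
	G_u\colon\Gamma\to\R,\qquad G_u(\gamma)=\int_{\hat M}u\cdot\gamma u.
\]
Its support is finite, since $\Gamma$ acts properly. Let $0\le\mu\le\lambda_0(\hat M)$, and let $W_t$ be as in \eqref{wt}. We consider $G_{W_tu}$ in the regular representation first, and then in $\rho_\vf$.

\begin{lem}\label{regular}
For any test function $u$ and $t\in\R$, we have
\[
	0\le\rho_\infty(G_{W_tu})\le\rho_\infty(G_u).
\]
\end{lem}

\begin{proof}
For finitely supported $\xi\in\ell^2(\Gamma)$,
\[
	\langle\rho_\infty(G_u)\xi,\xi\rangle
	=\sum_{g,h\in\Gamma}G_u(h^{-1}g)\,\xi(g)\overline{\xi(h)}
	=\Big\|\sum_{g\in\Gamma}\xi(g)\,gu\Big\|^2_{L^2(\hat M)}.
\]
If we replace $u$ by $W_tu$, the function on the right is replaced by its image under $W_t$, since $W_t$ commutes with $\Gamma$. The claim follows from $\|W_t\|\le1$.
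\end{proof}

\begin{lem}\label{growth}
For any test function $u$, $t\in\R$, and $\vf\in\Hom(\Gamma,S_n)$, we have $\rho_\vf(G_{W_tu})\ge0$. If $f\in L^2_\new(M_\vf)$ is an eigenfunction with $\|f\|=1$ and eigenvalue $\lambda<\mu$, then
\[
	\|\rho_\vf(G_{W_tu})\|\ge\cosh^2\big(t\sqrt{\mu-\lambda}\big)\,|(u,f)|^2.
\]
\end{lem}

\begin{proof}
Write $w=W_tu$, and define $P\colon V_n^0\to L^2_\new(M_\vf)$ by the Poincar\'e series
\[
	(Pv)(x)=\sum_{\gamma\in\Gamma}w(\gamma^{-1}x)\,\rho_\vf(\gamma)v.
\]
The sum is locally finite and equivariant, and $|Pv|$ has compact support in $M$. Let $F\subseteq\hat M$ be a measurable fundamental domain. For any $f\in L^2_\new(M_\vf)$, the unitarity of $\rho_\vf$ gives
\[
	\langle f,Pv\rangle=\sum_{\gamma\in\Gamma}\int_Fw(\gamma^{-1}x)\langle f(\gamma^{-1}x),v\rangle\,dx=\langle(w,f),v\rangle.
\]
Thus $P^*f=(w,f)$ and $P^*Pv=(w,Pv)=\rho_\vf(G_w)v$. It follows that $\rho_\vf(G_w)\ge0$ and, for $\|f\|=1$, that
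\[
	\|\rho_\vf(G_w)\|=\|P^*\|^2\ge|(w,f)|^2.
\]

Suppose now that $\Delta f=\lambda f$, and set $y(t)=(W_tu,f)$. By Theorem \ref{speed}, the integrand is smooth and has compact support, locally uniformly in $t$. Hence we may differentiate under the integral and apply Green's formula:
\[
	\ddot y=((\mu-\Delta)W_tu,f)=(\mu-\lambda)y,\qquad y(0)=(u,f),\qquad\dot y(0)=0.
\]
We conclude that $(W_tu,f)=\cosh(t\sqrt{\mu-\lambda})\,(u,f)$.
\end{proof}

\section{Proof of main theorem}\label{secmain}

Theorem \ref{maintheo} is the case $\hat M=\tilde M$ of the next result, which likewise contains the version for intermediate coverings in \cite[Section 7]{BMP}.

\begin{thm}\label{main}
Let $0<\Lambda<\mu=\min\{\lambda_{\ess}(M),\lambda_0(\hat M)\}$. Then there is a finitely supported function $a\colon\Gamma\to\R$ such that $M_\vf$ is $[0,\Lambda]$-stable for all $n\ge1$ and $\vf\in\Hom(\Gamma,S_n)$ which satisfy \eqref{scalar}.
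\end{thm}

\begin{proof}
Fix $\Lambda<\Lambda'<\mu$, let $u_1,\dots,u_\ell$ be the test functions of Proposition \ref{detect} for $\Lambda'$, and set
\[
	a_t=G_{W_tu_1}+\dots+G_{W_tu_\ell}.
\]
By Lemma \ref{regular}, $\|\rho_\infty(a_t)\|\le\|\rho_\infty(a_0)\|$ for all $t$. We let $a=a_t$, where $t>0$ is so large that
\[
	\cosh^2\big(t\sqrt{\mu-\Lambda'}\big)>\|\rho_\infty(a_0)\|+1.
\]

Suppose that $M_\vf$ is not $[0,\Lambda]$-stable. Then the spectral subspace $H\subseteq L^2_\new(M_\vf)$ of $\Delta$ for $[0,\Lambda']$ is non-zero. Its elements lie in the domain of every power of $\Delta$, hence are smooth, and they satisfy $\|\nabla f\|^2\le\Lambda'\|f\|^2$. By Proposition \ref{detect}, the linear map $f\mapsto((u_1,f),\dots,(u_\ell,f))$ is injective on $H$. Therefore $H$ has finite dimension and contains an eigenfunction $f$ with $\|f\|=1$ and eigenvalue $\lambda\le\Lambda'$.

By Proposition \ref{detect} again, $|(u_j,f)|\ge1$ for some $j$. Since $\rho_\vf(a)$ is a sum of non-negative operators, Lemma \ref{growth} yields
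\[
	\|\rho_\vf(a)\|\ge\|\rho_\vf(G_{W_tu_j})\|\ge\cosh^2\big(t\sqrt{\mu-\Lambda'}\big)>\|\rho_\infty(a)\|+1.
\]
Thus $\vf$ violates \eqref{scalar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMaP}
W.~Ballmann, H.~Matthiesen, and P.~Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. \textbf{288} (2018), 1029--1036.

\bibitem{BMP}
W.~Ballmann, S.~Mondal, and P.~Polymerakis, \emph{On the spectral stability of finite coverings}, arXiv:2507.17466.

\bibitem{BC}
C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. (2) \textbf{190} (2019), 811--875.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Ch}
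P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{DL}
H.~Donnelly and P.~Li, \emph{Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. \textbf{46} (1979), 497--503.

\bibitem{Gr}
A.~Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Studies in Advanced Mathematics 47, Amer. Math. Soc., 2009.

\bibitem{HMT}
W.~Hide, D.~Macera, and J.~Thomas, \emph{Spectral gap with polynomial rate for random covering surfaces}, arXiv:2505.08479.

\bibitem{HM}
W.~Hide and M.~Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. (2) \textbf{198} (2023), 791--824.

\bibitem{HMN}
W.~Hide, J.~Moy, and F.~Naud, \emph{On the spectral gap of negatively curved surface covers}, arXiv:2502.10733.

\bibitem{LP}
P.~D. Lax and R.~S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982), 280--350.

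\bibitem{LM}
L.~Louder and M.~Magee, \emph{Strongly convergent unitary representations of limit groups}, with an appendix by W.~Hide and M.~Magee, arXiv:2210.08953.

\bibitem{Magee}
M.~Magee, \emph{Strong convergence of unitary and permutation representations of discrete groups}, arXiv:2503.21619.

\bibitem{MPvH}
M.~Magee, D.~Puder, and R.~van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem{Moy}
J.~Moy, \emph{Spectral gap of random covers of negatively curved noncompact surfaces}, arXiv:2505.07056.

\bibitem{Su}
T.~Sunada, \emph{Unitary representations of fundamental groups and the spectrum of twisted Laplacians}, Topology \textbf{28} (1989), 125--132.

\end{thebibliography}

\end{document}
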